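# A one-pivot proof of the apwenian criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Han and Wu characterized the $\pm1$ sequences whose Hankel determinants $H_n$ are odd multiples of $2^{n-1}$ for all $n$. We prove both directions of their criterion at once by computing one pivot in Gaussian elimination over $\mathbb F_2$. The same computation gives their criterion for $0$-$1$ sequences. Only row and column operations are used.

## 1. The theorem and its earlier proofs

For a sequence $u=(u_k)_{k\ge0}$, put $H_n(u)=\det(u_{i+j})_{0\le i,j<n}$. Following Fu and Han [5], a $\pm1$ sequence $d$ is *apwenian* if $H_n(d)/2^{n-1}$ is an odd integer for every $n\ge1$. The name honours Allouche, Peyrière, Wen and Wen [2], who proved this property for the Thue–Morse sequence.

The main theorem of Guo, Han and Wu and its $0$-$1$ companion are as follows.

**Theorem A** ([6, Theorem 1.1]). *A sequence $d$ over $\{-1,1\}$ is apwenian if and only if*
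$$\frac{d_n+d_{n+1}-d_{2n+1}-d_{2n+2}}2\equiv1\pmod 2\qquad\text{for all } n\ge0. \tag{1}$$

**Theorem B** ([6, Theorem 1.5]). *A sequence $c$ over $\{0,1\}$ has $H_n(c)$ odd for all $n\ge1$ if and only if $c_0=1$ and $c_n\equiv c_{2n+1}+c_{2n+2}\pmod 2$ for all $n\ge0$.*

### Earlier proofs

Guo, Han and Wu prove Theorem B using Jacobi continued fractions and three lemmas on power series. They deduce Theorem A by a determinant reduction to the sequence $(d_k-d_{k+2})/2$ and a telescoping sum.

Allouche, Han and Niederreiter [1] observed that the relation in Theorem B is the one in the Wang–Massey characterization of perfect linear complexity profiles [9], and that it already occurs in work of Baum and Sweet [3]. Niederreiter [7] simplified the Wang–Massey proof using continued fractions and an idea of Taussat. Norton [8] gave a proof by Bézout identities for minimal polynomials, followed by a counting argument.

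The simplest earlier argument I know is due to Chen [4, Lemma A.2]. Although written for a different purpose, it proves the "if" half of Theorem B. Chen encodes the sequence as a linear functional $L$ on polynomials and takes a kernel polynomial $v=b+xw$ of least degree. The two relations $L(v^2)=L(vw)=0$ then lead to a contradiction.

### What is new

The new contribution is a direct proof of Theorem A that does not pass through Theorem B. We use the Hankel matrix of the *sign changes* $a_k$ of $d$, with a row of ones on top. If its earlier pivots are $1$, its next pivot is exactly $a_n+a_{2n}$. Up to a shift of index, this is the left side of (1), so one equality gives both implications.

The table compares this proof with the shortest route to Theorem A that I can assemble from the works above.

| Step | From the literature | Here |
|---|---|---|
| Sufficiency over $\mathbb F_2$ | Polynomial encoding, two kernel relations and minimality of degree [4] | One pivot computation |
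| Necessity | A separate counting or uniqueness argument, as in [8, 9] | No further argument |
| Passage from $\pm1$ to $\mathbb F_2$ | Row and column operations and a cofactor expansion [6] | Differences of consecutive rows |
| Recovering (1) | An initial condition and a telescoping sum [6] | The conditions agree term by term |

The whole proof of Theorem A is in Section 2. It shares one standard ingredient with Chen's argument and the older proofs: squaring is additive in characteristic two. We use this in the form
$$\sum_{i,j}x_ix_j\,a_{i+j}=\sum_i x_i\,a_{2i}\qquad\text{over }\mathbb F_2, \tag{2}$$
which holds because the terms with $i\ne j$ cancel in pairs and $x_i^2=x_i$.

Section 3 deduces Theorem B. Section 4 is a supplement that shortens the proof of the application to substitutions in [6].

## 2. Proof of Theorem A

Given $a_1,a_2,\ldots\in\mathbb F_2$, define $M_0=(1)$ and
$$M_n=\begin{pmatrix}1&1&\cdots&1\\ a_1&a_2&\cdots&a_{n+1}\\ \vdots&\vdots&&\vdots\\ a_n&a_{n+1}&\cdots&a_{2n}\end{pmatrix},$$
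with rows and columns numbered $0,\dots,n$.

**Lemma.** *We have $\det M_n=1$ for all $n\ge1$ if and only if $a_n+a_{2n}=1$ for all $n\ge1$.*

*Proof.* By induction, it suffices to prove $\det M_n=a_n+a_{2n}$ under the assumptions that $\det M_{n-1}=1$ and $a_i+a_{2i}=1$ for $1\le i<n$.

The top left block $M_{n-1}$ of $M_n$ has determinant $1$, so adding suitable earlier rows to the last row turns it into $(0,\dots,0,\det M_n)$. That is, there are $x_0,\dots,x_n\in\mathbb F_2$ with $x_n=1$ such that
$$r_j:=x_0+\sum_{i=1}^n x_ia_{i+j}=\begin{cases}0,&0\le j<n,\\ \det M_n,&j=n.\end{cases}$$
Put $s=x_1+\dots+x_n$. The equations $r_j=0$ give
$$M_{n-1}(x_1,\dots,x_n)^{\mathsf T}=(s,x_0,\dots,x_0)^{\mathsf T}.$$
This vector is nonzero, since $M_{n-1}$ is invertible and $x_n=1$. Hence $(1+x_0)(1+s)=0$. Using (2), and then $x_1+\dots+x_{n-1}=1+s$, we obtain
$$\begin{aligned}
\det M_n=r_0+\sum_{j=1}^n x_jr_j
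&=x_0(1+s)+\sum_{i=1}^n x_i(a_i+a_{2i})\\
&=(1+x_0)(1+s)+a_n+a_{2n}\\
&=a_n+a_{2n}.\qquad\blacksquare
\end{aligned}$$

*Proof of Theorem A.* Let $a_k=(d_k-d_{k-1})/2 \bmod 2$ for $k\ge1$. In the matrix $(d_{i+j})_{0\le i,j\le n}$, for $i=n,\dots,1$ in turn, subtract row $i-1$ from row $i$ and halve the result. The resulting integer matrix has determinant $H_{n+1}(d)/2^n$ and reduces to $M_n$ modulo $2$. By the Lemma, $d$ is apwenian if and only if
$$a_k+a_{2k}=1\qquad\text{for all }k\ge1. \tag{3}$$
Since $(d_{k-1}+d_k)/2\equiv1+a_k \pmod 2$, the left side of (1) reduces to $a_{n+1}+a_{2n+2}$. So (3) is (1). $\blacksquare$

**Remarks.**

1. Condition (3) says that for every $k\ge1$, the sequence changes sign at exactly one of the positions $k$ and $2k$. For the Thue–Morse sequence this is immediate from $d_{2k}=d_k$ and $d_{2k-1}=-d_{k-1}$, so we recover the result of [2] quoted above.

2. The induction can be stopped at any point. It shows that $H_n(d)/2^{n-1}$ is odd for $1\le n\le N+1$ if and only if the congruence in (1) holds for $0\le n<N$. The proof also applies unchanged to any sequence of odd integers.

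## 3. Proof of Theorem B

Work in $\mathbb F_2$, and define $a_1=0$ and $a_{k+2}=a_{k+1}+c_k$ for $k\ge0$. In $M_n$, add column $j-1$ to column $j$ for $j=n,\dots,1$ in turn. The top row becomes $(1,0,\dots,0)$, and the entry $(i,j)$ with $i,j\ge1$ becomes $c_{i+j-2}$. Thus $\det M_n=H_n(c)\bmod 2$.

The sums $e_k=a_k+a_{2k}$ satisfy
$$e_1=c_0,\qquad e_{n+1}+e_{n+2}=c_n+c_{2n+1}+c_{2n+2}\quad(n\ge0).$$
So all $e_k$ equal $1$ exactly when $c_0=1$ and $c_n=c_{2n+1}+c_{2n+2}$ for all $n\ge0$. The Lemma completes the proof. $\blacksquare$

## 4. Supplement: substitutions of constant length

The form (3) also gives a short proof of the following theorem, which is proved through four lemmas in [6, Section 6]. As in [6], we apply the criterion along arithmetic progressions.

**Theorem C** ([6, Theorem 1.2]). *Let $\sigma$ be a substitution of constant length $p\ge2$ on $\{-1,1\}$, with an apwenian fixed point $d$ such that $d_0=1$. Then*
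$$\sum_{n\ge0}d_nz^n=\prod_{i\ge0}P(z^{p^i}),\qquad\text{where } P(z)=\sum_{j=0}^{p-1}d_jz^j.$$

*Proof.* Write $d_n=(-1)^{b_n}$ with $b_n\in\mathbb F_2$, so that $b_0=0$ and $a_k=b_{k-1}+b_k$. The sequence $(b_n)_{n\ge1}$ is not constant, because $a_2+a_4=1$.

For $0\le j<p$, let $\lambda_j=1$ if $\sigma(1)$ and $\sigma(-1)$ differ in position $j$, and let $\lambda_j=0$ otherwise. Since $d=\sigma(d)$,
$$b_{pn+j}=b_j+\lambda_jb_n\qquad(n\ge0,\ 0\le j<p). \tag{4}$$
It suffices to show that every $\lambda_j$ is $1$. Indeed, then $d_{pn+j}=d_jd_n$, so the generating function satisfies $f(z)=P(z)f(z^p)$ and $f(0)=1$.

Put $t_n=b_n+b_{2n+1}$. Condition (3) at $k=n+1$ says that $b_{n+1}+b_{2n+2}=1+t_n$. By (4), condition (3) at $k=p(n+1)$ therefore reads
$$\lambda_{p-1}t_n+\lambda_0(1+t_n)=1\qquad(n\ge0). \tag{5}$$

*Case 1: $t$ is not constant.* Then (5) gives $\lambda_0=\lambda_{p-1}=1$. Let $0<j<p$ with $2j\ne p$, and write $2j=\varepsilon p+h$ with $\varepsilon\in\{0,1\}$ and $0<h<p$. By (4), condition (3) at $k=pn+j$ shows that
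$$(\lambda_{j-1}+\lambda_j)\,b_n+(\lambda_{h-1}+\lambda_h)\,b_{2n+\varepsilon}$$
is independent of $n$. None of the sequences $b_n$, $b_n+b_{2n}$, $b_n+b_{2n+1}$ is constant, so $\lambda_{j-1}=\lambda_j$. Thus the list $\lambda_0,\dots,\lambda_{p-1}$ changes value at most once. Both its ends are $1$, so all its terms are $1$.

*Case 2: $t$ is constant.* Then $b_{2m}+b_m$ and $b_{2m+1}+b_m$ are independent of $m\ge1$. Fix a power of two $q\ge p$. Appending binary digits one at a time shows that, for each $0\le j<q$, the sum $b_{qm+j}+b_m$ is independent of $m\ge1$. In particular, $(b_{qm})_{m\ge1}$ is not constant.

Applying the same fact with $pm$ in place of $m$, we see that for each $0\le j<p$ the sum $b_{qpm+j}+b_{qpm}$ is independent of $m\ge1$. By (4), this sum equals $b_j+(\lambda_j+\lambda_0)b_{qm}$. Hence $\lambda_j=\lambda_0$ for all $j$, and (5) gives $\lambda_0=1$. $\blacksquare$

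## References

[1] J.-P. Allouche, G.-N. Han and H. Niederreiter, *Perfect linear complexity profile and Apwenian sequences*, arXiv:2008.12160 (2020).

[2] J.-P. Allouche, J. Peyrière, Z.-X. Wen and Z.-Y. Wen, *Hankel determinants of the Thue–Morse sequence*, Ann. Inst. Fourier 48 (1998), 1–27.

[3] L. E. Baum and M. M. Sweet, *Badly approximable power series in characteristic 2*, Ann. of Math. 105 (1977), 573–580.

[4] L. Chen, *Sparse Moore-local realisations of binary irreducible polynomials on near-square lattice regions*, arXiv:2610.06983 (2026).

[5] H. Fu and G.-N. Han, *Computer assisted proof for Apwenian sequences related to Hankel determinants*, arXiv:1601.04370 (2016).

[6] Y.-J. Guo, G.-N. Han and W. Wu, *Criteria for apwenian sequences*, arXiv:2001.10246 (2020).

[7] H. Niederreiter, *Sequences with almost perfect linear complexity profile*, Advances in Cryptology – EUROCRYPT '87, Lecture Notes in Comput. Sci. 304, Springer, 1988, 37–51.

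[8] G. H. Norton, *On sequences with a perfect linear complexity profile*, arXiv:1108.4224 (2011).

[9] M.-Z. Wang and J. L. Massey, *The characterization of all binary sequences with perfect linear complexity profiles*, presented at EUROCRYPT '86, Linköping, 1986.
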